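# Superrotation-Invariant Dressed Poincaré Charges

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct ten charges that close the Poincaré algebra and commute with superrotations as well as supertranslations. They are invariant under a subalgebra of codimension ten of the generalized BMS algebra, and no smaller codimension is possible. The construction marks three points on the celestial sphere. We prove that marked points are unavoidable, and that an angular momentum which transforms as a vector and commutes with even one superrotation must vanish. For timelike momentum, a second dressing gives charges that are Lorentz covariant, close the Poincaré algebra, and commute with a nonlinearly redefined soft sector. We evaluate the charges on superrotated Minkowski and Kerr spacetimes.

## 1 Introduction

Lorentz charges at null infinity change under supertranslations, so the angular momentum of an isolated system depends on the choice of gravitational vacuum. Javadinezhad, Kol and Porrati [1] removed this dependence by dressing rotations and boosts with the boundary graviton $C$, the Goldstone field of supertranslations. Related charges appear in [2, 3]. Refs. [4, 5, 6] showed that, once $C$ is included, the Poincaré algebra splits off as a direct summand that commutes with the $l>1$ supertranslations.

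Two problems remain. The first is that the symmetry associated with the subleading soft graviton theorem is larger than BMS. The generalized BMS group contains all smooth diffeomorphisms of the celestial sphere, which we call superrotations [7, 8]. They act canonically on an enlarged radiative phase space [9, 10], and they make even the four-momentum ambiguous. The intrinsic angular momenta proposed in this setting [11, 12] transform under superrotations rather than commute with them.

The second problem is that the condition $l>1$ is not preserved by boosts. Javadinezhad and Porrati [13] showed that a Lorentz tensor invariant under $l>1$ supertranslations is also invariant under translations, and they constructed covariant charges of this kind. Such charges commute with the four-momentum, so they do not close the Poincaré algebra with it.

This paper addresses both problems. We prove the following.

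1. There are explicit charges that close the Poincaré algebra, commute with both Goldstone fields, and commute with every generalized BMS generator that obeys ten linear conditions (Theorem 1).
2. Ten conditions is the minimum. Any prescription attaining it singles out between one and three points of the sphere (Theorem 2). No nonzero rotation-covariant angular momentum commutes with any superrotation (Theorem 3).
3. If the soft charges may be redefined nonlinearly, the Poincaré algebra splits off in a Lorentz-covariant way (Theorem 4).

Section 2 describes the phase space and states what we take from the literature. Section 3 proves the theorems. Section 4 evaluates the charges on known configurations, and Section 5 compares them with earlier prescriptions. Section 6 states the limits of the analysis, which is classical throughout.

## 2 Generalized BMS charges and Goldstone fields

### 2.1 Asymptotic symmetries

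Null infinity has coordinates $(u,x)$, where $x$ is a unit vector in $\mathbb R^3$. The round metric is $\mathring q$ and its area element is $dA$. The generalized BMS group $\mathcal G$ consists of the maps $g=\phi\,\tau_f$, where

$$
\tau_f(u,x)=(u+f(x),x),\qquad \phi(u,x)=(\omega_\phi(x)u,\phi(x)),\qquad \phi^*dA=\omega_\phi^2\,dA .
\tag{2.1}
$$

Here $f$ is a smooth function and $\phi$ is an orientation-preserving diffeomorphism of $S^2$.

The Lie algebra $\mathfrak g$ consists of the vector fields $\xi=(Y,f)=Y^A\partial_A+(f+\tfrac u2\operatorname{div}Y)\partial_u$. Superrotations $Y$ have the usual Lie bracket, supertranslations $f$ commute, and

$$
[Y,f]=Y(f)-\tfrac12 f\operatorname{div}Y .
\tag{2.2}
$$

The push-forward by $g$ is written $g_*$. The Poincaré subgroup $\mathcal H$, with algebra $\mathfrak h$, is generated by the Möbius maps $\Lambda$ and the translations $f=a_\mu\mathring k^\mu$, where $\mathring k^\mu=(1,x)$.

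### 2.2 Vacua

In Bondi gauge the angular metric is $r^2q_{AB}+r(C_{AB}+uT_{AB})+\dots$. The metric $q$ has area element $dA$, and $T_{AB}$ is its Geroch tensor. In a vacuum,

$$
C_{AB}=(-2D_{\langle A}D_{B\rangle}+T_{AB})\,C .
\tag{2.3}
$$

The kernel of this operator is the four-dimensional space of translations of $q$ [9]. A vacuum is thus a pair $v=(q,C)$, with $C$ defined modulo that kernel. Its good cuts are $u=-C$, for all representatives $C$.

The group $\mathcal G$ acts on vacua by pushing forward the conformal class of $q$ and the family of good cuts. The stabilizer of $v_0=(\mathring q,0)$ is $\mathcal H$.

We use uniformization in the following form [14]. Conformal classes on $S^2$ correspond to smooth Beltrami differentials $\mu$ with $|\mu|<1$. Each $\mu$ is the Beltrami coefficient of an orientation-preserving diffeomorphism $n:S^2\to S^2$, unique up to $n\to\Lambda\circ n$. When normalized at three points, $n$ depends smoothly on $\mu$.

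Given $q$, take such an $n$ and define

$$
n^*dA=\Omega^2dA,\qquad k^\mu=\Omega^{-1}(1,n),\qquad
Y^{\mu\nu A}=q^{AB}\,(k^\mu\partial_Bk^\nu-k^\nu\partial_Bk^\mu).
\tag{2.4}
$$

Then $q=\Omega^{-2}n^*\mathring q$. The $k^\mu$ and $Y^{\mu\nu}$ are the push-forwards by $\phi=n^{-1}$ of the standard translations and Lorentz generators. Poincaré subalgebras of $\mathfrak g$ of this type are discussed in [12].

### 2.3 Charges and brackets

We need three properties of the phase space $\Gamma$.

**(H1)** The group $\mathcal G$ acts on $\Gamma$, with charges

$$
Q_\xi=\frac1{8\pi G}\int dA\,(2fm+Y^AN_A),\qquad Q_\xi(g\gamma)=Q_{g_*^{-1}\xi}(\gamma).
\tag{2.5}
$$

They generate the action: $\{Q_\xi,F\}=\delta_\xi F\equiv\frac d{dt}F(e^{t\xi}\gamma)|_{t=0}$. In particular $\{Q_\xi,Q_\zeta\}=Q_{[\xi,\zeta]}$.

**(H2)** Each state $\gamma$ has a vacuum $v(\gamma)$, and $v(g\gamma)=g\,v(\gamma)$.

**(H3)** Functions of $v$ commute with each other.

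Campiglia and Peraza [9] established (H1) and (H2) on the radiative phase space with variable $q$ and news of order $|u|^{-2-\epsilon}$. Their variations are the negatives of ours. Property (H3) is eq. (1.4) of Campiglia and Sudhakar [10], where $C$ is the mean of the initial and final boundary gravitons. The aspects $m$ and $N_A$ are defined by (2.5), so they include the terms needed for closure.

Write $\Gamma_0$ for the set of states with $v=v_0$. As is the case in [9], we assume that $\Gamma_0$ contains a state of nonzero four-momentum. Observables are taken to be smooth along the orbits of $\mathcal G$.

We will use charges whose parameters depend on $v$. By (H3) and the Leibniz rule,

$$
\{Q_{\xi(v)},Q_{\zeta(v)}\}=Q_{[\xi,\zeta]+\delta_\xi\zeta-\delta_\zeta\xi},\qquad
\{Q_{\xi(v)},F(v)\}=\delta_{\xi(v)}F .
\tag{2.6}
$$

This is the modified bracket of [15]. Smooth functions of $v$ and of finitely many $Q_{\xi(v)}$ therefore form a Poisson algebra $\mathcal A$. All the charges constructed below belong to it.

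## 3 Poincaré algebra

### 3.1 The dressed charges

We follow the dressing idea of [16, 1], in the form of a moving frame [17]. There are three steps:

- find a subgroup of $\mathcal G$ that acts simply transitively on vacua;
- use it to bring each state to $\Gamma_0$;
- read off the standard Poincaré charges there.

For BMS the $l>1$ supertranslations provide such a subgroup. The $l>1$ superrotations do not close, so a different choice is needed.

Fix three distinct points $p_1,p_2,p_3\in S^2$. Let $\mathcal K$ be the set of $\phi\,\tau_f$ with

$$
\phi(p_i)=p_i\quad(i=1,2,3),\qquad f(p_1)=f(p_2)=0,\qquad df(p_1)=0 .
\tag{3.1}
$$

This is a subgroup. It is the stabilizer of the points $(0,p_1)$ and $(0,p_2)$, of the tangent plane to the cut $u=0$ at $(0,p_1)$, and of the null generator over $p_3$. Its algebra $\mathfrak k$ is defined by ten conditions: $Y(p_i)=0$ and the four conditions on $f$.

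Given a vacuum $v$, normalize its Goldstone fields by

$$
n(p_i)=p_i,\qquad C(p_1)=C(p_2)=0,\qquad dC(p_1)=0 .
\tag{3.2}
$$

The first condition fixes $n$. To see that the others fix $C$, note that a standard translation vanishing at $p_1$ together with its gradient is a multiple of $1-p_1\cdot x$. This function is nonzero at $p_2$. So the four conditions are independent on the standard translations, and by (2.4) they are independent on the translations of $q$.

It follows that

$$
s(v)=\tau_{-C}\,n^{-1}
\tag{3.3}
$$

is the unique element of $\mathcal K$ that takes $v_0$ to $v$. For $\alpha\in\mathfrak h$ define

$$
\hat Q_\alpha(\gamma)=Q_\alpha\big(s(v)^{-1}\gamma\big)=Q_{s(v)_*\alpha}(\gamma).
\tag{3.4}
$$

Since $(\tau_{-C})_*Y=(Y,-[Y,C])$, these charges are explicitly

$$
\boxed{
\begin{aligned}
\hat P^\mu&=\frac1{4\pi G}\int dA\; m\,k^\mu,\\
\hat J^{\mu\nu}&=\frac1{8\pi G}\int dA\,\Big[Y^{\mu\nu A}N_A-m\big(2Y^{\mu\nu A}\partial_AC-C\operatorname{div}Y^{\mu\nu}\big)\Big].
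\end{aligned}}
\tag{3.5}
$$

**Theorem 1.** *The charges (3.5) equal the standard ones on $\Gamma_0$. For all $\alpha,\beta\in\mathfrak h$, all $\kappa\in\mathfrak k$ and all functions $F(v)$,*

$$
\{\hat Q_\alpha,\hat Q_\beta\}=\hat Q_{[\alpha,\beta]},\qquad
\{\hat Q_\alpha,F(v)\}=0,\qquad
\{\hat Q_\alpha,Q_\kappa\}=0 .
\tag{3.6}
$$

*They are the only functions that equal the standard charges on $\Gamma_0$ and commute with all $Q_\kappa$. Every $Q_\xi$ is the sum of a charge $Q_{\kappa(v)}$ with $\kappa(v)\in\mathfrak k$ and a charge $\hat Q_{\alpha(v)}$ with $\alpha(v)\in\mathfrak h$.*

*Proof.* The first statement follows from $s(v_0)=1$.

The generator $s(v)_*\alpha$ stabilizes $v$, because $\alpha$ stabilizes $v_0$. All the terms containing $\delta$ in (2.6) therefore vanish. This gives the first two brackets.

For $k\in\mathcal K$, uniqueness of $s$ gives $s(kv)=k\,s(v)$. Hence $\hat Q_\alpha(k\gamma)=\hat Q_\alpha(\gamma)$, which gives the third bracket.

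The element $s(v)$ is joined to the identity by a piecewise smooth path in $\mathcal K$: scale $C$ to zero, and then scale $\mu$ to zero. A function that commutes with all $Q_\kappa$ thus takes the same value at $\gamma$ and at $s(v)^{-1}\gamma\in\Gamma_0$. This proves uniqueness.

Finally, the ten conditions defining $\mathfrak k$ are independent on $\mathfrak h$, so $\mathfrak g=\mathfrak k\oplus\mathfrak h$. Applying $s(v)_*$, which preserves $\mathfrak k$, gives $\mathfrak g=\mathfrak k\oplus s(v)_*\mathfrak h$. ∎

So $\mathcal A$ is generated by two commuting parts: the Poincaré charges $\hat Q$, and the soft variables $v$ and $Q_{\kappa(v)}$.

An arbitrary $\xi\in\mathfrak g$ acts on $\hat Q$ as the Poincaré transformation $\alpha(v)$. Moving the marked points multiplies $s(v)$ on the right by an element of $\mathcal H$. The mass and spin Casimirs of $\hat Q$ therefore commute with all of $\mathfrak g$ and do not depend on the marked points.

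### 3.2 Limits on invariance

We now show that the marked points are not an artifact of the method. Call any ten observables $Q'_\alpha$ on $\Gamma$ a *prescription* if they equal $Q_\alpha$ on $\Gamma_0$. They need not close, and they may depend on the news. The *invariance algebra* of a prescription is

$$
\mathfrak k'=\{\xi\in\mathfrak g:\ \delta_\xi Q'_\alpha=0\ \text{on }\Gamma\text{ for all }\alpha\}.
\tag{3.7}
$$

It is a closed subalgebra of $\mathfrak g$.

**Theorem 2.** *For every prescription:*

*(a) $\mathfrak k'\cap\mathfrak h=0$, so $\mathfrak k'$ has codimension at least ten.*

*(b) If the codimension is finite, there is a nonempty finite set $Z\subset S^2$ with two properties. Every generator supported away from $Z$ lies in $\mathfrak k'$, and every $(Y,f)\in\mathfrak k'$ has $Y|_Z=0$.*

*(c) If the codimension is ten, $Z$ has at most three points, and $\mathfrak k'$ is not invariant under the group of rotations about any axis.*

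The argument for (b) adapts the classical localization technique for algebras of vector fields [18].

*Proof of (a).* The group $\mathcal H$ preserves $\Gamma_0$. So if $\beta\in\mathfrak k'\cap\mathfrak h$, then $Q_{[\beta,\alpha]}=0$ on $\Gamma_0$ for all $\alpha$.

The elements of $\mathfrak h$ whose charges vanish on $\Gamma_0$ form an ideal. Every nonzero ideal of $\mathfrak h$ contains the translations, and $\Gamma_0$ contains a state of nonzero momentum. The ideal is therefore zero. Thus $\beta$ is central in $\mathfrak h$, so $\beta=0$.

*Proof of (b).* Let $Z$ be the set of points that have no neighborhood $U$ such that all generators supported in $U$ lie in $\mathfrak k'$. By a partition of unity, $\mathfrak k'$ contains every generator supported away from $Z$. By (a), $Z$ is not empty.

We first show that $Z$ is finite. Let $V$ be the space of superrotations $Y\in\mathfrak k'$ with $[Y,\mathfrak g]\subset\mathfrak k'$. The algebra $\mathfrak k'$ acts on the finite-dimensional space $\mathfrak g/\mathfrak k'$, and the kernel of this action has finite codimension. Hence $V$ has some finite codimension $d$ among all vector fields.

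Suppose that $Y$ and $\chi Y$ both lie in $V$, where $\chi$ is a function. For every vector field $X$ and supertranslation $f$, the algebra $\mathfrak k'$ then contains

$$
[Y,\chi X]-[\chi Y,X]=Y(\chi)\,X+X(\chi)\,Y,\qquad
[Y,\chi f]-[\chi Y,f]=\tfrac32\,Y(\chi)\,f .
\tag{3.8}
$$

Where $Y(\chi)\neq0$, both right-hand sides are pointwise invertible functions of $X$ and $f$. The first has eigenvalues $Y(\chi)$ and $2Y(\chi)$. So $\mathfrak k'$ contains every generator supported in that open set, and $Y(\chi)$ must vanish on $Z$.

The fields in $V$ have at most $d$ common zeros. If $Z$ were infinite, we could pick $d+1$ points $z_j\in Z$ and a field $Y\in V$ that is nonzero at all of them. The functionals $\chi\mapsto Y(\chi)(z_j)$ would be linearly independent. But they all vanish on $\{\chi:\chi Y\in V\}$, which has codimension at most $d$. This is a contradiction, so $Z$ is finite.

Next, since $\mathfrak k'$ is closed, it is the common kernel of a finite-dimensional space $\mathcal D$ of distributions supported in $Z$. Each point of $Z$ lies in the support of one of them. Because $\mathfrak k'$ is a subalgebra, $\mathcal D$ is stable under $a\mapsto a\circ\mathrm{ad}_\xi$ for $\xi=(Y,f)\in\mathfrak k'$.

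Fix $z\in Z$ and choose $a\in\mathcal D$ of maximal order at $z$. By (2.2), $\mathrm{ad}_\xi$ is a first-order operator whose principal symbol at $z$ is a triangular $3\times3$ matrix. All its diagonal entries equal $Y^A(z)w_A$, where $w$ is the covector. If $Y(z)\ne0$, the determinant is a nonzero polynomial in $w$, so $a\circ\mathrm{ad}_\xi$ has higher order at $z$ than $a$. This is impossible, so $Y(z)=0$.

*Proof of (c).* Now $\mathfrak g=\mathfrak k'\oplus\mathfrak h$. Evaluation of $Y$ on $Z$ maps $\mathfrak g$ onto $\mathbb R^{2|Z|}$. It annihilates $\mathfrak k'$ and the translations, so $2|Z|\le6$.

Suppose $\mathfrak k'$ is invariant under rotations about the third axis. The quotient $\mathfrak g/\mathfrak k'\cong\mathfrak h$ carries only the azimuthal numbers $0,\pm1$, so $\mathfrak k'$ contains every generator with azimuthal number $\pm2$. It therefore contains

$$
\Big[\nabla(x_1x_2),\ \tfrac12\nabla(x_1^2-x_2^2)\Big]=-2\,\partial_\varphi .
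\tag{3.9}
$$

This is a rotation, which contradicts (a). ∎

Theorem 1 thus attains the bound. Eq. (3.9) also shows that no prescription commutes with all the $l=2$ superrotations. If rotation covariance is required, much more is excluded.

**Theorem 3.** *Let $\vec J$ be three observables that transform as a vector under rotations. If $\delta_Y\vec J=0$ for one smooth vector field $Y\neq0$, then $\vec J=0$ identically.*

*Proof.* The vector fields that annihilate $\vec J$ form a nonzero, closed, rotation-invariant Lie algebra $\mathfrak l$. It suffices to show that $\mathfrak l$ contains the rotations, since a vector invariant under all rotations vanishes.

Let complex numbers act on tangent vectors, with $i$ the rotation by $\pi/2$. By the Peter–Weyl theorem, $\mathfrak l$ contains a multiplet $X_m=c\nabla\psi_m$. Here $c\neq0$ is a complex constant, and the $\psi_m$ are a real orthonormal basis of harmonics of some degree $l\geq1$, rescaled so that $\sum_m\psi_m^2=1$.

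For a rotation generator $R$ set

$$
W(R)=\sum_m\,[X_m,[R,X_m]]\in\mathfrak l .
$$

The map $W$ is linear and rotation equivariant, so $W(R)=c'R$ for some complex constant $c'$. Because $R$ acts on the basis by an antisymmetric matrix,

$$
W(R)=-2\sum_m\nabla_{[R,X_m]}X_m .
$$

On the equator of $R$ we have $\nabla R=0$. There $[R,X_m]=cH_mR$, where $H_m$ is the Hessian of $\psi_m$. Hence $W(R)=-2\sum_m cH_m\,cH_mR$ on the equator.

Put $\lambda=l(l+1)$ and write $H_m=-\tfrac\lambda2\psi_m+S_m$, with $S_m$ traceless. Then $S_mc=\bar cS_m$ and $S_m^2=\tfrac12|S_m|^2$. Rotation invariance gives $\sum_m\psi_mS_m=0$. Together with Bochner's formula it also gives $\sum_m|S_m|^2=\tfrac12\lambda(\lambda-2)$. Therefore

$$
c'=-\tfrac\lambda2\,c\,\big(\lambda c+(\lambda-2)\bar c\big).
\tag{3.10}
$$

This is nonzero, since $\lambda>\lambda-2\ge0$.

So $\mathfrak l$ contains $c'R$ for every $R$. If $c'$ is real we are done. Otherwise we take brackets, which are complex bilinear on conformal Killing vectors, and find that $\mathfrak l$ also contains $c'^2R$. The numbers $c'$ and $c'^2$ span $\mathbb C$ over $\mathbb R$, so $R\in\mathfrak l$. ∎

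### 3.3 Restoring Lorentz covariance

By Theorem 3, a covariant angular momentum cannot commute with the superrotation charges themselves. It can commute with nonlinear redefinitions of them. Let $\Gamma_+$ be the $\mathcal G$-invariant set on which $\hat P$ is future timelike.

**Theorem 4.** *On $\Gamma_+$ there are charges $\tilde Q_\alpha$ ($\alpha\in\mathfrak h$) and $\Pi_\kappa$ ($\kappa\in\mathfrak k$) with the following properties.*

*(a) The passage from $(v,\hat Q_\alpha,Q_\kappa)$ to $(v,\tilde Q_\alpha,\Pi_\kappa)$ is an invertible canonical transformation. In particular, the $\tilde Q_\alpha$ close the Poincaré algebra and commute with $v$ and with all $\Pi_\kappa$. The $\Pi_\kappa$ close $\mathfrak k$ and act on $v$ as the $Q_\kappa$ do.*

*(b) The $\tilde Q_\alpha$ do not depend on the marked points. They are Lorentz covariant: $\{Q_Y,\tilde Q_\alpha\}=\tilde Q_{[Y,\alpha]}$ for every Lorentz generator $Y\in\mathfrak h$.*

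*(c) $\tilde Q=Q$ on $\Gamma_0$, and $\tilde Q$ has the same mass and spin as $\hat Q$.*

*Proof.* The idea is to undo the Goldstone fields continuously, using at each instant the rest frame of the state to identify the Poincaré part of a generator.

*Step 1: the Hamiltonians.* Let $\nu=(P,J)\in\mathfrak h^*$ with $P$ future timelike. We use the bracket $\{\nu_\alpha,\nu_\beta\}=\nu_{[\alpha,\beta]}$ and the action $(h\nu)_\alpha=\nu_{h_*^{-1}\alpha}$.

Let $\pi:\mathfrak g\to\mathfrak h$ be the projection onto harmonics with $l\le1$. Set $\pi_P=\Lambda_*\pi\Lambda_*^{-1}$, where $\Lambda$ takes a momentum at rest to $P$. This is well defined because $\pi$ commutes with rotations. Define

$$
b_\xi(\nu)=\nu_{\pi_P\xi}.
\tag{3.11}
$$

Then

$$
b_\alpha=\nu_\alpha\quad(\alpha\in\mathfrak h),\qquad b_{\Lambda_*\xi}(\Lambda\nu)=b_\xi(\nu).
\tag{3.12}
$$

For a supertranslation, $b_f$ depends only on $P$. For a superrotation, $b_Y$ is linear in $J$.

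*Step 2: the flow.* Let $g=\phi\,\tau_c\in\mathcal G$, and let $\mu$ be the Beltrami coefficient of $\phi^{-1}$. Call $g_t$, $0\le t\le2$, a *standard path* to $g$ if:

- for $t\le1$, $g_t=\phi_t$ is a smooth family in which $\phi_t^{-1}$ has coefficient $t\mu$ and $\phi_1=\phi$;
- for $t\ge1$, $g_t=\phi\,\tau_{(t-1)c}$.

Such paths exist by uniformization, and $g_0$ is a Lorentz transformation. With $\zeta_t=g_t^{-1}\dot g_t\in\mathfrak g$, solve

$$
\dot\nu_t=-\{b_{\zeta_t},\nu\}\big|_{\nu=\nu_t},\qquad \nu_{t=2}=\nu,
\tag{3.13}
$$

and put $\Phi_g(\nu)=g_0\,\nu_{t=0}$.

We must show that the solution exists on the whole interval, in both directions of time. For $t\geq1$, $P$ is constant and $J$ changes linearly in $t$.

For $t\le1$, $\zeta_t$ is a superrotation $Y$, and $P$ undergoes the infinitesimal Lorentz transformation $-\pi_PY$. This vector field on the mass shell is the visual extension of $-Y$ to hyperbolic space [19]. It preserves the mass, so it suffices to bound the rapidity $\rho$ of $P$.

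Take the polar axis along $\vec P$. The round metric of the rest frame is $\omega^2\mathring q$, with $\omega=(\cosh\rho-\sinh\rho\cos\theta)^{-1}$. Among the six orthogonal Lorentz generators of the rest frame, only the boost $\sin\theta\,\partial_\theta$ changes $\rho$ at first order. Its coefficient in $\pi_PY$ gives

$$
|\dot\rho|=\frac{\big|\int dA\,\omega^4\sin\theta\,\bar Y^\theta\big|}{\int dA\,\omega^4\sin^2\theta},
\tag{3.14}
$$

where the bar denotes the average over $\varphi$.

Apply the divergence theorem to the smaller polar cap bounded by the circle of constant $\theta$. Its area is at most $2\pi\sin^2\theta$, so $|\bar Y^\theta|\le\sin\theta\,\sup|\operatorname{div}Y|$. Hence

$$
|\dot\rho|\le\sup|\operatorname{div}Y| .
$$

So $P$ stays in a compact part of its mass shell. Given $P(t)$, the equation for $J$ is linear. The solution therefore exists throughout, and $\Phi_g$ is a Poisson diffeomorphism that preserves the Casimirs.

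*Step 3: covariance.* Replace $g_t$ by $g_t\Lambda_t$, where $\Lambda_t$ is a path of Lorentz transformations equal to a constant $\Lambda$ for $t\ge1$. This is a standard path to $g\Lambda$, and by uniformization all of them arise in this way. Its velocity is $(\Lambda_t)_*^{-1}\zeta_t+\Lambda_t^{-1}\dot\Lambda_t$.

By (3.12), $\Lambda_t^{-1}\nu_t$ solves (3.13) for the new path. The product $g_0\nu_{t=0}$ is unchanged. So $\Phi_g$ is independent of the standard path, and $\Phi_{g\Lambda}=\Phi_g\Lambda$.

For a translation $a$, replacing $g$ by $g\tau_a$ adds $\nu_a$ to $b_c$ on the second leg. These two functions of $P$ commute, so $\Phi_{g\tau_a}=\Phi_g\tau_a$.

Finally, Möbius maps act linearly on Beltrami differentials. So $\Lambda g_t$ is a standard path to $\Lambda g$, with the same velocity. Altogether,

$$
\Phi_{\Lambda gh}=\Lambda\,\Phi_g\,h\qquad(h\in\mathcal H),\qquad \Phi_1=\mathrm{id}.
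\tag{3.15}
$$

Write $Q(\gamma)\in\mathfrak h^*$ for the ten standard charges, and define

$$
\tilde Q(\gamma)=\Phi_g\big(Q(g^{-1}\gamma)\big)\qquad\text{for any }g\text{ with }gv_0=v(\gamma).
\tag{3.16}
$$

By (3.15) this does not depend on the choice of $g$, and $\tilde Q(\Lambda\gamma)=\Lambda\tilde Q(\gamma)$. This proves (b) and (c).

*Step 4: brackets.* Take $g=s(v)$ and the standard path that lies in $\mathcal K$, so that $g_0=1$. Consider the time-dependent Hamiltonian $-b_{\zeta_t(v)}(\hat Q)\in\mathcal A$. By Theorem 1, its flow fixes $v$, moves $\hat Q$ according to (3.13), and moves $Q_\kappa$ according to

$$
\dot Q_\kappa=b_{\delta_\kappa\zeta_t(v)}(\hat Q).
$$

The last equation is a quadrature, so the flow exists on the whole interval by Step 2. Run backward from $t=2$ to $t=0$, it takes $\hat Q$ to $\tilde Q$ and takes $Q_\kappa$ to

$$
\Pi_\kappa=Q_\kappa-\int_0^2dt\;b_{\delta_\kappa\zeta_t(v)}(\nu_t),\qquad \nu_{t=2}=\hat Q .
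\tag{3.17}
$$

A Hamiltonian flow preserves brackets, so (a) follows from Theorem 1. ∎

When $q=\mathring q$, the first leg is absent and $c=-C$. Eq. (3.12) gives $\{\nu_Y,b_f\}=b_{[Y,f]}$ for Lorentz generators $Y$, so the flow integrates at once. We find $\tilde P=P$ and

$$
\Pi_f=\frac1{4\pi G}\int dA\,f\,(m-m_P),\qquad
\tilde J_Y=Q_Y-\frac1{4\pi G}\int dA\,(m-m_P)\,[Y,C].
\tag{3.18}
$$

Here $m_P=GM^4/(P^0-\vec P\cdot x)^3$ is the mass aspect of a Schwarzschild black hole with momentum $P$ and mass $M$.

The difference $m-m_P$ is the soft part of the supermomentum in the decomposition of [20]. It integrates to zero against translations, so $\tilde J_Y$ does not depend on the $l\le1$ modes of $C$.

With the first leg omitted, the proof applies without other change to the ordinary BMS phase space. On that phase space, too, the charges (3.18) are Lorentz covariant and close the Poincaré algebra with $P$.

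## 4 Evaluation of the charges on known configurations

The computations in this section use only the transformation law (2.5). They therefore apply to surface charges obeying that law, as well as to the charges of the radiative phase space.

### 4.1 Minkowski vacua

All $Q_\xi$ vanish on Minkowski space in the reference frame, and hence on its whole $\mathcal G$-orbit. So $\hat P=\hat J=0$ for every $q$ and $C$.

More generally, let $\gamma_0\in\Gamma_0$ and factor an arbitrary $g\in\mathcal G$ as $g=kh$, with $k\in\mathcal K$ and $h\in\mathcal H$. Then $\hat Q(g\gamma_0)=h\,Q(\gamma_0)$. All that survives of $g$ is an ordinary Poincaré transformation.

### 4.2 Superrotated Kerr solution

Take a Kerr black hole at rest in $\Gamma_0$, with spin $J$ along the first axis. Its mass aspect is $GM$, and $N_A$ is a pure $l=1$ rotation mode. Put $p_1$ and $p_2$ at the poles and $p_3$ on the equator, and write $y=\cos\theta$.

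First apply the superrotation whose inverse is $y\mapsto F(y)$, with $F'>0$, $F(\pm1)=\pm1$ and $F(0)=0$. The undressed energy, which is the charge of $f=1$, becomes

$$
E=\frac M2\int_{-1}^1dy\,F'(y)^{3/2}.
\tag{4.1}
$$

It can take any value in $[M,\infty)$.

Alternatively, apply the twist $\varphi\mapsto\varphi+\chi(y)$, with $\chi(0)=0$. This preserves areas. Projecting the stream function $\sin\theta\cos(\varphi+\chi)$ onto $x_1$ gives the undressed angular momentum

$$
J_1=\frac{3J}4\int_{-1}^1dy\,(1-y^2)\cos\chi(y).
\tag{4.2}
$$

It can take any value in $(-J,J]$.

In both cases $C=0$, so a dressing by the boundary graviton alone changes nothing. Both maps lie in $\mathcal K$, however. The charges (3.5) therefore give momentum $(M,\vec0)$ and spin $(J,0,0)$ for every $F$ and $\chi$. By Theorem 4(c), the covariant charges give the same mass and spin magnitude.

## 5 Comparison with known prescriptions

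For $q=\mathring q$, eq. (3.5) reduces to $\hat J_Y=Q_Y-Q_{[Y,C]}$. This is the form in which the supertranslation-invariant charges appear in [4, 5]. The only difference is that the four translation modes of $C$ are fixed by (3.2), rather than by $C=C|_{l>1}$. This amounts to a field-dependent shift of origin.

The change is forced. Supertranslations supported away from a finite set, together with the $l>1$ ones, span all supertranslations. By Theorem 2(a,b), no invariance algebra of finite codimension can contain all the $l>1$ supertranslations. By Theorem 3, no rotation-covariant extension of the angular momenta of [1–5, 13] to non-round $q$ commutes with any superrotation.

The covariant charges (3.18) agree with those of [4, 5] in the Bondi rest frame. There $m_P$ is constant, and $\int dA\,[Y,C|_{l>1}]=0$ for Lorentz generators $Y$.

They do not contradict the argument of [13]. That argument uses the fact that boosts turn $l>1$ supertranslations into translations. Boosts map the charges $\Pi_f$ into each other, and $\Pi_f$ vanishes when $f$ is a translation. The four-momentum is therefore never generated. This is why covariance and Poincaré closure can hold together.

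Ref. [12] defines spin charges for generalized BMS that generate area-preserving diffeomorphisms, and derives a Pauli–Lubański vector from them. That work concerns the coadjoint orbits and their Casimirs. The results here concern a ten-dimensional algebra that commutes with the soft sector, and the limits on such a decoupling.

## 6 Discussion

The Poincaré algebra can be decoupled from superrotations as well as supertranslations, but one must choose between two forms of the result. The charges (3.5) commute with the original generators, up to the minimal ten, and refer to three fixed directions in the sky. The charges (3.16) need no such directions, and commute with the redefined generators (3.17). Theorem 3 shows that no prescription has both advantages. Mass and spin magnitude are the same in both.

Both sets of charges are functions of $v$ and of the $Q_\xi$. They are conserved whenever these data are matched across spatial infinity and the marked points are identified accordingly. Matching laws for super-Lorentz charges are studied in [21].

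Three questions are left open. We have not classified all invariance algebras of codimension ten. The phase space of [9, 10] excludes news of order $u^{-2}$, so an application to spacetimes with tails requires (H1)–(H3) to be established there. Finally, we have not constructed the charges as quantum operators.
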